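\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\title{Stability of propagating terraces for reaction-diffusion-convection systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rs}{{\mathbb R}}
\newcommand{\RN}{{\mathbb R}^N}
\newcommand{\eg}{{\mathfrak e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\nop}{{\mathcal N}}
\newcommand{\lop}{{\mathcal L}}
\newcommand{\gop}{{\mathcal G}}
\newcommand{\hop}{{\mathcal H}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Dmax}{\overline{\Delta}}
\newcommand{\Dmin}{\underline{\Delta}}
\newcommand{\proof}{\noindent {\em Proof.~~}}
\newcommand{\qed}{\hfill $\Box$ \par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}}

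\begin{document}
\maketitle

\begin{abstract}
We study the long-time behaviour of solutions of cooperative systems
$$u_t=Au_{xx}+f(u,u_x),\qquad x\in\rs,\ t>0,\ u(x,t)\in\RN,$$
whose initial data lie near two stable equilibria $E^-<E^+$ at $-\infty$ and $+\infty$. Crooks proved that such solutions converge to a travelling front, provided that a front from $E^-$ to $E^+$ exists. We remove this proviso. For $f$ of class $C^2$, with no condition on the number, arrangement or nondegeneracy of the equilibria between $E^-$ and $E^+$, all such solutions converge to one and the same propagating terrace, that is, a stacked family of monotone fronts. Fronts of equal speed and infinite terraces are allowed. If no equilibrium has principal eigenvalue zero, or if a single front exists, then $f\in C^1$ is enough. The zero number, on which the scalar theory rests, is not available for systems. Instead we bound the speeds of the level sets of some special monotone solutions, and then compare all other solutions with these.
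\end{abstract}

\section{Introduction}

We consider classical solutions of the problem
\begin{equation}\label{eq}
u_t=Au_{xx}+f(u,u_x),\qquad x\in\rs,\ t>0,\ u(x,t)\in\RN,
\end{equation}
\begin{equation}\label{data}
u(x,0)=\phi(x),\qquad x\in\rs .
\end{equation}
Inequalities between vectors, strict or not, hold in every component. The function $f:\RN\times\RN\to\RN$ is of class $C^1$, and the structural hypotheses are those of \cite{Crooks}:
\begin{description}
\item[(a)] $A={\rm diag}(a_1,\dots,a_N)$ with each $a_i>0$;
\item[(f1)] $f_i(q,p)$ is independent of $p_j$ for $j\ne i$;
\item[(f2)] $\partial f_i/\partial q_j>0$ for $j\ne i$;
\item[(f3)] $f(E^\pm,0)=0$, $E^-<E^+$, and the eigenvalues of $d_qf[E^\pm,0]$ have negative real parts;
\item[(f4)] for some $\gamma\in(1,2)$, $|f(q,p)|/(1+|p|^\gamma)$ is bounded when $q$ is bounded.
\end{description}
An {\em equilibrium} is a point $q\in[E^-,E^+]$ with $f(q,0)=0$. It is {\em stable}, {\em neutral} or {\em unstable} according as the principal (Perron--Frobenius) eigenvalue of $d_qf[q,0]$ is negative, zero or positive. We also assume
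\begin{description}
\item[(f5)] if $q$ is a neutral equilibrium, then $df$ is Lipschitz continuous near $(q,0)$.
\end{description}
This holds for every $f\in C^2$. Call $\phi\in BUC^1(\rs,\RN)$ {\em front-like} if there are vectors $\underline q^\pm$, $\overline q^\pm$ in the basin of attraction of $E^\pm$ for $\dot q=f(q,0)$ such that
$$\underline q^-\le\phi\le\overline q^+\ \mbox{ on }\rs,\qquad \underline q^\pm\le\phi(x)\le\overline q^\pm\ \mbox{ when $\pm x$ is large.}$$
The solution of (\ref{eq}), (\ref{data}) is then global and bounded, and we call it front-like too. The data of \cite{Crooks} are of this kind.

Let $\nop_c(w)=Aw''+cw'+f(w,w')$. A {\em front of speed $c$} is a solution $w:\rs\to[E^-,E^+]$ of $\nop_c(w)=0$ with $w'>0$. Its {\em ends} $w(\pm\infty)$ are equilibria. The main result of Crooks \cite[Theorem 5.4]{Crooks} assumes {\bf (a)}, {\bf (f1)--(f4)} and
\begin{description}
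\item[(TW)] there is a front with ends $E^-$ and $E^+$,
\end{description}
and gives exponential convergence to a translate of this front. See \cite{Vol3,RTV,Tsai} for the convectionless case, and \cite{CT,FZ} for conditions which imply {\bf (TW)}.

Intermediate equilibria can make {\bf (TW)} false \cite{FM}, and a single front must then be replaced by a family. A {\em terrace} consists of a compact, totally ordered set $\Q\ni E^\pm$ of equilibria and, for each pair of consecutive elements of $\Q$, a front $w_k$ with these ends, such that the speeds $c_k$ are nondecreasing from lower fronts to higher ones. We prove in Theorem \ref{main} that {\em under {\bf (a)} and {\bf (f1)--(f5)} there is a terrace which attracts every front-like solution}. When $\Q$ is finite, this says that
\begin{equation}\label{conv}
\Big\|u(\cdot,t)-E^--\sum_k\big\{w_k(\cdot-c_kt-\zeta_k(t))-w_k(-\infty)\big\}\Big\|_{BUC^1}\to0,\qquad \zeta_k'(t)\to0,
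\end{equation}
as $t\to\infty$. The theorem of \cite{Crooks} is the case $\Q=\{E^-,E^+\}$, for which {\bf (f5)} is not needed (Corollary \ref{single}).

Convergence to stacked fronts was first proved by Fife and McLeod \cite{FM} for scalar equations. Roquejoffre, Terman and Volpert \cite{RTV} extended it to nondegenerate multistable cooperative systems without convection. The name ``propagating terrace'' comes from \cite{DGM}. The model for our theorem is that of Pol\'a\v cik \cite{Pol}, who removed all nondegeneracy conditions for the scalar equation $u_t=u_{xx}+f(u)$; see \cite{DM} for time-periodic equations. Those proofs count intersections of solutions, which does not work when $N\ge2$. Without this tool, Risler \cite{Risler} treats generic gradient systems by energy methods. Giletti and Rossi \cite{GR} use comparison to obtain uniqueness of terraces and spreading speeds for nondegenerate periodic scalar equations, leaving aside convergence of profiles and the separation of fronts of equal speed. We know of no earlier theorem on convergence to a terrace for cooperative systems with arbitrary intermediate equilibria, even without convection. In the scalar convectionless case \cite{Pol} needs neither {\bf (f5)} nor linear stability of $E^\pm$. We do not know whether {\bf (f5)} can be dropped in general.

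Throughout, $\one=(1,\dots,1)$, $|q|=\sum|q_i|$, and $\sigma(q)=\sum q_i$ is the {\em level} of $q$. Two vectors are {\em comparable} if one is $\le$ the other. By {\bf (f2)}, distinct comparable equilibria are strictly ordered. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. A {\em limit} of a solution $u$ along $(x_n,t_n)$, where $t_n\to\infty$, is a limit of $u(\cdot+x_n,\cdot+t_n)$ in $C^{2,1}_{loc}(\rs^2)$. We pass to subsequences without comment.

Section 2 describes (\ref{eq}) near an equilibrium. In section 3 we construct monotone reference solutions, and identify the state $R(c)$ seen by an observer moving at speed $c$. Section 4 contains the central estimate: levels below $R(c)$ never move much faster than $c$. In section 5 we deduce that every limit of a front-like solution is an equilibrium or a front, and in section 6 that these limits form a single terrace. Standard tools and a construction of sub- and supersolutions are collected in an Appendix.

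\section{Properties of equilibria}

Let $q$ be an equilibrium which is not unstable, and put $B=d_qf[q,0]$, $D=d_pf[q,0]$. Let $\Lambda(\lambda)$ be the principal eigenvalue of $\lambda^2A+\lambda D+B$, with eigenvector $\eg_\lambda>0$, $|\eg_\lambda|=1$. Let $\ell>0$ be a left principal eigenvector of $B$. The principal eigenvalue is an increasing convex function of the diagonal entries \cite{Cohen}, so $\Lambda(\lambda)-\lambda^2\min a_i$ is convex. Hence $\Lambda(\lambda)+c\lambda$ has two roots
$$\lambda_1(c)\le0\le\lambda_2(c),$$
counted with multiplicity, and is negative exactly between them. If $q$ is stable, both roots are nonzero and strictly decreasing in $c$. If $q$ is neutral, put
$$v=-\Lambda'(0),\qquad \rho(\lambda)=-\Lambda(\lambda)/\lambda,\qquad\rho(0)=v.$$
Then $\rho$ is a decreasing bijection of $\rs$, and the roots are $0$ and $\rho^{-1}(c)$. Differentiating the eigenvalue equation at $\lambda=0$ gives a vector $g$ with
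\begin{equation}\label{g}
Bg=(D+v)\eg_0,\qquad\mbox{whence}\qquad \ell\cdot(D+v)\eg_0=0 .
\end{equation}

\begin{lemma}\label{curve}
{\rm (i)} There is a $C^1$ curve $\Gamma$ through $q$, with $\Gamma'>0$ and $\sigma(\Gamma(s))=s$, such that $|u-\Gamma(\sigma(u))|\le C|f(u,0)|$ for $u$ near $q$. In particular, all equilibria near $q$ lie on $\Gamma$.

{\rm (ii)} If a point $u$ and an equilibrium $q'$ are close enough to $q$, then every equilibrium comparable with $u$ is comparable with $q'$.
\end{lemma}

\proof Let $\Pi$ be the projection onto $\ell^\perp$ along $\eg_0$. The eigenvalues of $B$ on $\ell^\perp$ have negative real parts, so $u\mapsto(\sigma(u),\Pi f(u,0))$ is a diffeomorphism near $q$. Let $\Gamma(s)$ be the preimage of $(s,0)$. Its tangent at $q$ is $\eg_0$, and (i) follows.

Suppose that (ii) fails for $u_n,q_n'\to q$ and equilibria $P_n\to P$. Then $P$ is comparable with $q$. If $P\ne q$ the order is strict, and if $P=q$ then $P_n,q'_n\in\Gamma$. In either case $P_n$ is comparable with $q_n'$ for large $n$, a contradiction. \qed

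\begin{lemma}\label{widder}
Every nonnegative solution of $p_t=Ap_{xx}+Dp_x+Bp$ on $\rs^2$ has the form
\begin{equation}\label{rep}
p(x,t)=\int_\rs e^{\xi x+\Lambda(\xi)t}\,\eg_\xi\,d\pi(\xi)
\end{equation}
for a nonnegative measure $\pi$.
\end{lemma}

\proof We follow the argument of \cite{KT}. The nonnegative solutions form a closed convex cone of vector-valued Radon measures. By Choquet's theorem \cite{Phelps}, each is an integral of solutions on extreme rays. Harnack's inequality (Appendix) gives $p(\cdot+y,\cdot-s)\le C(y,s)p$ for $y\in\rs$ and $s>0$. So an extreme $p$ is proportional to all these translates, and equals $e^{\xi x+\omega t}$ times a nonnegative vector. The Perron--Frobenius theorem shows that $\omega=\Lambda(\xi)$ and that the vector is a multiple of $\eg_\xi$. \qed

\begin{lemma}\label{rate}
Let $p>0$ solve $Ap''+(c+D(x))p'+B(x)p=0$ near $+\infty$ or near $-\infty$, where $D(x)$ is diagonal, $D(x)\to D$ and $B(x)\to B$. Then for one $\lambda\in\{\lambda_1(c),\lambda_2(c)\}$, called the {\em rate} of $p$, we have $p/|p|\to\eg_\lambda$ and $p_i'/p_i\to\lambda$ for all $i$.
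\end{lemma}

\proof By Harnack's inequality and Lemma \ref{widder}, the normalised translates of $p$ accumulate in $C^2_{loc}$ only at functions $se^{\lambda_1x}\eg_{\lambda_1}+(1-s)e^{\lambda_2x}\eg_{\lambda_2}$ with $0\le s\le1$. Hence, far out, $(\log|p|)'$ can cross a given value in $(\lambda_1,\lambda_2)$ only upwards. So it converges, and only one pure exponential occurs. \qed

\section{Reference solutions}

Let $\overline y$ and $\underline y$ be translates of the componentwise minimum $\min\{E^+,E^-+e^x\one\}$ and maximum $\max\{E^-,E^+-e^{-x}\one\}$, chosen so that $\overline y=E^+$ for $x\ge-1$ and $\underline y=E^-$ for $x\le1$. Fix $c_*>1$ so large that $\overline y$ is a supersolution of $\nop_c=0$ for $c\le1-c_*$, and $\underline y$ is a subsolution for $c\ge c_*-1$. For $|c|<c_*$ and $L\ge1$ put
$$k(x)=k_{c,L}(x)=c+(c_*-c)\chi(x-L)-(c_*+c)\chi(-x-L).$$
Then $\underline y(\cdot-L)\le\overline y(\cdot+L)$ are a sub- and a supersolution of
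\begin{equation}\label{pinned}
Az''+k(x)z'+f(z,z')=0 .
\end{equation}
The corresponding parabolic flow preserves monotonicity in $x$. Started from $\overline y(\cdot+L)$, it decreases to a solution $z_{c,L}$ of (\ref{pinned}) with $z_{c,L}'>0$ and $z_{c,L}(\pm\infty)=E^\pm$. This solution is {\em maximal}: it lies above every subsolution which is below $\overline y(\cdot+L)$.

The {\em reference solution} $U=U^{c,L}$ is the solution of (\ref{eq}) with initial data $z_{c,L}$. We set $U=z_{c,L}$ for $t<0$. For $t>0$, both $U_x$ and $U_t$ solve
$$\lop p:=p_t-Ap_{xx}-d_pf[U,U_x]p_x-d_qf[U,U_x]p=0 .$$
Since $U_t=-kU_x$ at $t=0+$, the maximum principle gives
\begin{equation}\label{cone}
U_x>0,\qquad |U_{i,t}|\le c_*U_{i,x}\quad\mbox{for all }i .
\end{equation}

\begin{lemma}\label{harnack}
With constants independent of $c$ and $L$, for all $i$,
\begin{equation}\label{H}
|U_x(x,t)|\le C_M\,U_{i,x}(y,s)\quad\mbox{if }|x-y|+|t-s|\le M,\qquad
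|U_{xx}|+|f(U,0)|\le C\,U_{i,x}.
\end{equation}
\end{lemma}

\proof On all of $\rs^2$, $U_x$ solves a linear cooperative system with uniformly bounded coefficients; for $t<0$ there are the extra terms $kp_x+k'p$. Harnack's inequality, then (\ref{cone}), then Harnack's inequality again give
$$|U_x(x,t)|\le C\int_{x-1}^{x+1}|U_x(\cdot,t+1)|\le C\int_{x-M'}^{x+M'}|U_x(\cdot,s-1)|\le C_MU_{i,x}(y,s),$$
where $M'=1+c_*(M+2)$. Interior estimates now bound $U_{xx}$, and the equation bounds $f(U,0)$. \qed

Thus $U_x$ is small wherever $U$ varies little over a unit interval. The estimates (\ref{H}) pass to limits of reference solutions. By Harnack's inequality, they also hold for any front.

\begin{lemma}\label{unstable}
If $U^n$ are reference solutions and $(U^n,U^n_x)(x_n,t_n)\to(q,0)$, then $q$ is an equilibrium which is not unstable.
\end{lemma}

\proof By (\ref{H}), $q$ is an equilibrium. Suppose it is unstable. Take a Lipschitz function $\psi\ge0$ with $\psi(q)>0$, supported in a closed ball containing only unstable equilibria. Let $(y_n,s_n)$ maximise $\psi(U^n)/|U^n_x|$ over $t\le t_n$. The maxima tend to infinity. So by (\ref{cone}) and (\ref{H}), $U^n(\cdot+y_n,\cdot+s_n)$ tends to an unstable equilibrium $q'$, and
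$$\psi(U^n(\cdot+y_n,\cdot+s_n))/\psi(U^n(y_n,s_n))\to1$$
locally uniformly. The limit $p$ of $U^n_x(\cdot+y_n,\cdot+s_n)/|U^n_x(y_n,s_n)|$ therefore has $|p|\ge1$ for $t\le0$. By (\ref{H}), $p\ge\delta\eg$ there, where $\eg$ is a principal eigenvector at $q'$, with eigenvalue $\omega>0$. Also $p$ solves the linearisation at $q'$, possibly with an extra bounded drift and an extra term $k'p\ge0$. Comparison from time $-T$ gives $p(0,0)\ge\delta e^{\omega T}\eg$ for every $T$, which is absurd. \qed

An increasing solution of (\ref{pinned}) becomes a subsolution when $k$ is increased. By maximality, $z_{c,L}$ is therefore nondecreasing in $c$, and
$$z_{c,L}(\cdot-L)\downarrow z_c^-,\qquad z_{c,L}(\cdot+L)\uparrow z_c^+\qquad\mbox{as }L\to\infty .$$
Here $z^-_c$ is a subsolution of $\nop_c=0$ with $z_c^-(-\infty)=E^-$. It solves $\nop_c=0$ for $x\ge0$ and $\nop_{-c_*}=0$ for $x\le-1$. Similarly $z_c^+$ is a supersolution with $z_c^+(+\infty)=E^+$. Each is constant or strictly increasing. By comparison,
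\begin{equation}\label{plateau}
z_c^-(x-ct+L)\le U^{c,L}(x,t)\le z_c^+(x-ct-L),\qquad t\ge0 .
\end{equation}
Put $R^-(c)=z_c^-(+\infty)$ and $R^+(c)=z_c^+(-\infty)$; this construction is in the spirit of Weinberger's definition of spreading speeds \cite{Wein}. Both functions are nondecreasing, and $R^-\le R^+$. By Lemma \ref{unstable}, their values are equilibria which are not unstable.

\begin{proposition}\label{riemann}
If $c_1<c_2$, then $R^+(c_1)\le R^-(c_2)$.
\end{proposition}

\proof Put $q=R^+(c_1)$ and $z=z_{c_1,L}$. We may assume that $R^-(c_1)<q$. Fix a small $\epsilon>0$ and define $x_0$ by $\sigma(z(x_0))=\sigma(q)-\epsilon$. Then $L\pm x_0\to\infty$ as $L\to\infty$.

It suffices to find, for some large $L$, a nondecreasing subsolution $\hat y\le E^+$ of $\nop_{c_2}=0$ with $\hat y=z$ for $x\le x_0$ and $|\hat y(+\infty)-q|\le\epsilon$. Indeed, for $L'\ge L$ the function $\hat y(\cdot-L+L')$ is then a subsolution of (\ref{pinned}) with $k=k_{c_2,L'}$, and lies below $\overline y(\cdot+L')$. Maximality gives $\hat y(\cdot-L)\le z^-_{c_2}$, and we let $\epsilon\to0$. The roots below are those at $q$.

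\step{Case 1: $\lambda_2(c_1)>0$.} Decreasing $c_2$ if necessary, take $\mu>0$ with $\Lambda(\mu)+c_2\mu<0$. Choose $x_2=x_2(L)$ with $L-x_2\to\infty$ so slowly that $z(\cdot+x_2)\to q$ locally uniformly. On $[x_0,x_2]$ we have $|z-q|+|z'|\le C\epsilon$. Let $h(x)=\epsilon e^{\mu(x-x_2)}\eg_\mu$, and let $x_1$ maximise $|z'|/|h|$ on $[x_0,x_2]$. The maximum tends to infinity with $L$. For otherwise $|z(x_2-M)-z(x_0)|\le C\epsilon e^{-\mu M}$ for every $M$, whereas the left side tends to $\epsilon$. In particular $x_2-x_1\to\infty$.

Put $y=z-\chi(\cdot-x_1)h$. Then $\nop_{c_2}(y)\ge0$ for $x\le x_2$. On $[x_1,x_1+1]$ this holds because $(c_2-c_1)z'$ dominates the error $O(|h|)$. On $[x_1+1,x_2]$ it holds by the choice of $\mu$, since $\epsilon$ is small. As $L\to\infty$, $\max_{x\le x_2}y_i\to q_i$, while $y_i(x_2)\to q_i-\epsilon\eg_{\mu,i}$. So the maximum in
$$\hat y_i(x)=\max\{y_i(s):s\le\min(x,x_2)\}$$
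is never attained at $x_2$. Thus each component of $\hat y$ is touched from below at each point by a translate of $y$, and $\hat y$ is the required subsolution.

\step{Case 2: $\lambda_2(c_1)=0$.} Then $q$ is neutral and $v\le c_1$, so we can take $\lambda_1(c_2)<\mu<\lambda_1(c_1)$. Let $\hat z=\lim z(\cdot+x_0)$. It solves $\nop_{c_1}=0$, and $\hat z<q$. Either $\hat z(+\infty)<q$, or Lemma \ref{rate} applies to $q-\hat z$. In both cases $e^{-\mu x}(q_i-\hat z_i)\to\infty$ as $x\to\infty$. For a suitable $C$ and small $\epsilon$, the function $y=q-C\epsilon e^{\mu(x-x_0)}\eg_\mu$ is a subsolution of $\nop_{c_2}=0$ on $[x_0,\infty)$ with $y(x_0)<z(x_0)$. Moreover $y(x_0+M)>z(x_0+M)$ for some $M$ and large $L$. Let $\hat y$ be $z$ for $x\le x_0$, $\max\{y,z\}$ on $[x_0,x_0+M]$, and $y$ afterwards. \qed

Write $R=R^+$, and call $c\in(-c_*,c_*)$ {\em regular} if $R$ is continuous at $c$. All but countably many $c$ are regular, and for these $R^-(c)=R^+(c)$. Theorem \ref{trap} (Appendix) traps any front-like solution between translates of any reference solution. With (\ref{plateau}), this shows that a limit $u^\infty$ of a front-like solution satisfies
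\begin{equation}\label{fan}
R(c-)\le u^\infty\le R(c+)\qquad\mbox{if }x_n/t_n\to c\in(-c_*,c_*).
\end{equation}
If instead $\pm\lim x_n/t_n>c_*-1$, comparison of a reference solution with $\underline y$ or $\overline y$ gives $u^\infty=E^\pm$.

\section{Speed estimates for monotone initial data}

In this section $c$ is regular, $\kappa>c$, $q=R(c)\neq E^-$ and $U=U^{c,L}$. The notation of section 2 refers to $q$. By (\ref{plateau}),
\begin{equation}\label{flat}
\sup_{t\ge0}|U(ct+x,t)-q|\to0\quad\mbox{as }L\to\infty,\mbox{ locally uniformly in }x.
\end{equation}
Initially the levels below $q$ have speed at most $c$. We must show that the faster levels above $q$ cannot accelerate them. In the first case their influence is exponentially small.

\begin{lemma}\label{easy}
Suppose that $\lambda_2(c)>0$. There are $\mu,K>0$ and $c'>c$ such that, for large $L$,
$$U_t+\kappa U_x\ge-Ke^{\mu(x-c't)}\eg_\mu\qquad\mbox{for }x\le c't,\ t>0 .$$
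\end{lemma}

\proof We first show that there are $\theta<\sigma(q)$, arbitrarily near $\sigma(q)$, for which $\Gamma(\theta)$ is not an equilibrium. If not, $q$ is neutral and $c<v$. For $z=z_c^-$, the rate of $z'$ at $+\infty$ is then $\lambda_1(c)=0$. Lemma \ref{curve} and (\ref{H}) give $|z-\Gamma(\sigma(z))|\le C|z'|$. Since $\Gamma(\sigma(z))$ is an equilibrium and $\ell B=0$, we get $\ell\cdot f(z,0)=o(|z'|)$. Dividing $\ell\cdot\nop_c(z)=0$ by $|z'|$ yields $\ell\cdot(c+D)\eg_0=0$, contrary to (\ref{g}).

Fix $\mu\in(0,\lambda_2(c))$. Take such a $\theta$ near $\sigma(q)$, and take $c'>c$ near $c$. Define $X(t)$ by $\sigma(U(X(t),t))=\theta$. Then $|X'|\le c_*$, and $X(t)\le ct-L+C$ by (\ref{plateau}). For $x\le c't$ we have $U\le U^{c',L}\le z_{c'}^+(-L)$, which is near $q$ for large $L$ because $c$ is regular. So $(U,U_x)$ is near $(q,0)$ on $X(t)\le x\le c't$, and $\lop(e^{\mu(x-c't)}\eg_\mu)\ge0$ there. By the choice of $\theta$ and (\ref{H}), $U_x\ge\delta\one$ on $X(t)\le x\le X(t)+1$, with $\delta$ independent of $L$ and $t$. Hence
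$$\Psi=\xi(t)U_x+K\chi(x-X(t))e^{\mu(x-c't)}\eg_\mu,\qquad \xi(t)=C'\int_0^te^{-\mu(L+(c'-c)s)}\,ds,$$
satisfies $\lop\Psi\ge0$ for $x\le c't$, if $C'=C'(K)$ is large. Now $U_t+cU_x+\Psi\ge0$ at $t=0$, $x\le0$. The same holds on $x=c't$ for a suitable $K$ independent of $L$, and so it holds throughout $x\le c't$. Finally $\xi\le\kappa-c$ for large $L$. \qed

In the second case the upper levels may leave behind them a slowly decaying wake, into which the lower levels run. The next lemma is the main step of the paper.

\begin{lemma}\label{hard}
Suppose that $\lambda_2(c)=0$. For large $L$, $U_t+\kappa U_x\ge0$ wherever $t>0$ and $\sigma(U)\le\sigma(q)$.
\end{lemma}

\proof Here $q$ is neutral and $v\le c<\kappa$. Put $\lambda=\lambda_1(\kappa)$, so that $\lambda<\lambda_1(c)\le0$ and $\rho(\lambda)=\kappa$. Define
$$r_i=-U_{i,t}/U_{i,x},\qquad \Xi_i=U_{i,xx}/U_{i,x},\qquad m=\sigma(q)-\sigma(U).$$
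For a vector function $\psi$, let $(\gop\psi)_i$ be the $i$-th component of $\lop((\psi_jU_{j,x})_j)$ divided by $U_{i,x}$:
$$(\gop\psi)_i=\psi_{i,t}-a_i\psi_{i,xx}-\Big(\frac{\partial f_i}{\partial p_i}+2a_i\Xi_i\Big)\psi_{i,x}-\sum_{j\ne i}\frac{\partial f_i}{\partial q_j}\frac{U_{j,x}}{U_{i,x}}(\psi_j-\psi_i).$$
The coefficients are uniformly bounded by (\ref{H}), and $\gop r=0$. By the strong maximum principle, if $\gop\psi<0$ near a point, then $\max_i\psi_i$ cannot attain there its maximum over a backward parabolic neighbourhood.

Let $x=Y(t)$ be the curve $m=0$. Note that $Y'$ is a weighted average of the $r_i$. By (\ref{flat}), monotonicity and (\ref{H}),
\begin{equation}\label{cut}
\sup_{t\ge0}\big(|U-q|+|U_x|\big)(Y(t),t)\to0\qquad\mbox{as }L\to\infty.
\end{equation}
Also $L-Y(0)\to\infty$, since $z_c^+>q$. Because $r_i(\cdot,0)=k$, the maximum principle gives
\begin{equation}\label{early}
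r_i\le c+2c_*e^{x-L+Ct}.
\end{equation}

Suppose that the lemma fails for $L=L_n\to\infty$. Then there is a first time $T_n$ at which $\max_ir_i=\kappa$ on $x=Y(t)$, and
$$r\le\kappa\one\quad\mbox{on}\quad \Omega_n=\{x\le Y(t),\ 0\le t\le T_n\}.$$
Call a sequence (or subsequence) of points $(x_n,t_n)\in\Omega_n$ {\em critical} if $\max_ir_i(x_n,t_n)\to\kappa$. One example is $(Y(T_n),T_n)$. By (\ref{early}), $t_n\to\infty$ along any critical sequence. Write $\eta_n=|U_x(x_n,t_n)|$.

\step{Step 1. Along a critical sequence, $r(x_n+\cdot,t_n)\to\kappa\one$ locally uniformly. If also $m(x_n,t_n)\to0$, then $(U,U_x)(x_n,t_n)\to(q,0)$ and, for some $s\in[0,1]$,}
\begin{equation}\label{picture}
\eta_n^{-1}U_x(x_n+x,t_n)\to se^{\lambda x}\eg_\lambda+(1-s)\eg_0\quad\mbox{in }C^1_{loc}.
\end{equation}
{\em If $Y(t_n)-x_n$ is bounded, then $s=1$.}

Let $p$ and $W$ be the limits of the translates of $U_x/\eta_n$ and $(U_t+\kappa U_x)/\eta_n$. Some component of $W$ vanishes at the origin.

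Suppose first that $Y(t_n)-x_n\to\infty$. Then $W\ge0$ for $t\le0$, so $W=0$ for $t\le0$ by Harnack's inequality. If $m\to0$, then $(U,U_x)\to(q,0)$ by (\ref{cut}) and (\ref{H}), and $p$ has the form (\ref{rep}). Since $p_t+\kappa p_x=W_x=0$ at $t=0$, the measure $\pi$ is carried by the roots $\lambda$ and $0$.

Now let $Y(t_n)-x_n$ be bounded. On $x=Y(t)$ we have $|U-q|\le C|U_x|$, by Lemma \ref{curve} and (\ref{H}). So the translates of $(U-q)/\eta_n$ converge to a solution $Z$ of the linearisation at $q$. Its derivative $Z_x=p$ has the form (\ref{rep}), and $\pi$ has compact support by (\ref{H}). Hence
$$Z=\int\xi^{-1}\big(e^{\xi x+\Lambda(\xi)t}\eg_\xi-\eg_0\big)\,d\pi(\xi)+\zeta(t),\qquad\zeta'=B\zeta,$$
where the integrand is extended continuously to $\xi=0$. By (\ref{cone}), $|\zeta'(t)|\le C|p(vt,t)|$. This is bounded for $t\le0$, because $\Lambda(\xi)+v\xi\ge0$. But $\zeta'$ lies in $\ell^\perp$, where $e^{tB}$ decays exponentially as $t\to+\infty$. So $\zeta'=0$, and
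$$W=\int(\kappa-\rho(\xi))\,e^{\xi x+\Lambda(\xi)t}\eg_\xi\,d\pi(\xi).$$
The factor $\kappa-\rho(\xi)$ has the sign of $\xi-\lambda$. Since $W(x,0)\ge0$ as $x\to-\infty$, $\pi$ is carried by $[\lambda,\infty)$. Since a component of $W(0,0)$ vanishes, $\pi$ is concentrated at $\lambda$, and $W=0$.

\step{Step 2. In (\ref{picture}), $s=1$ always.}

Otherwise, moving the points slowly to the right, we obtain a critical sequence with $m\to0$ and $s=0$. Choose $\delta_n,\epsilon_n\to0$ so slowly that $\kappa-r_i=o(\delta_n)$ and $m+|U_x|=o(\epsilon_n)$ along this sequence, and that the supremum in (\ref{cut}) is at most $\epsilon_n$. By (\ref{H}), $|U_x|\le C\epsilon_n$ on the compact set $S_n=\Omega_n\cap\{m\le\epsilon_n\}$. With $g$ as in (\ref{g}), put
$$\psi_i=m+g_i\eg_{0,i}^{-2}U_{i,x},\qquad H=r+\delta_n(\Xi-\tau\epsilon_n^{-1}\psi),$$
where $\tau>0$ is fixed so small that $\tau\epsilon_n^{-1}|\psi_i|\le|\lambda|/2$ on $S_n$.

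The maximum of $H_i$ over $S_n$ and $i$ is at least $\kappa-o(\delta_n)$. Since $r_i\le\kappa$, the maximisers form a critical sequence, now denoted $(x_n,t_n)$, along which
\begin{equation}\label{atmax}
\Xi_i-\tau\epsilon_n^{-1}\psi_i\ge-o(1).
\end{equation}
Apply Step 1 to it. If $s=1$ then $\Xi_i\to\lambda$, contrary to (\ref{atmax}). So $s<1$ and $Y(t_n)-x_n\to\infty$. Then $\epsilon_n\ge m\ge(1-s-o(1))M\eta_n$ for every $M$, so $\eta_n=o(\epsilon_n)$. Now (\ref{atmax}) reads $\Xi_i\ge\tau m/\epsilon_n-o(1)$, which by (\ref{picture}) forces $s=0$ and $m=o(\epsilon_n)$. In particular, a backward neighbourhood of $(x_n,t_n)$ lies in $S_n$.

At this point $U_x=\eta_n(\eg_0+o(1))$, $U_t=-\kappa\eta_n\eg_0+o(\eta_n)$ and $U_{xx}=o(\eta_n)$. Using $\lop U_x=0$, $B\eg_0=0$ and (\ref{g}), we find
$$(\gop\psi)_i=\eta_n\big(\kappa+D_{ii}-(Bg)_i/\eg_{0,i}+o(1)\big)=\eta_n(\kappa-v+o(1)).$$
By {\bf (f5)} we may differentiate $\lop U_x=0$ near $(x_n,t_n)$. With (\ref{H}) this gives $|\lop U_{xx}|\le C|U_x|^2$, that is, $|\gop\Xi|\le C|U_x|$ almost everywhere. Since $\kappa>v$ and $\epsilon_n\to0$, we have $\gop H<0$ near $(x_n,t_n)$ for large $n$. This is a contradiction.

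\step{Step 3. Let $\lambda<\mu<\lambda_1(c)$. There is a front $w<q$ of speed $\kappa$ with $q-w=O(e^{\mu x})$ as $x\to\infty$.}

This time put
$$\psi_i=\eg_{2\lambda,i}\,\eg_{\lambda,i}^{-2}\,U_{i,x},\qquad\varphi_i=\eg_{\lambda/2,i}\,\eg_{\lambda,i}^{-1}\,e^{\lambda(Y(t)-x)/2}.$$
Along a critical sequence with $m\to0$, Step 2, the equation $\lop U_x=0$ and the bound $Y'\le\kappa$ give $\Xi_i\to\lambda$ and
$$(\gop\psi)_i=-\big(\Lambda(2\lambda)+2\kappa\lambda+o(1)\big)\psi_i,\qquad
(\gop\varphi)_i\ge-\big(\Lambda(\lambda/2)+\kappa\lambda/2+o(1)\big)\varphi_i .$$
Here $\Lambda(2\lambda)+2\kappa\lambda>0>\Lambda(\lambda/2)+\kappa\lambda/2$. Also $|\gop(m\one)|\le C|U_x|$. By a diagonal argument there are therefore $K>0$ and a small $\epsilon_0>0$ such that, along every critical sequence with $m\le\epsilon_0$, eventually
\begin{equation}\label{strict}
\Xi<\mu\one\qquad\mbox{and}\qquad\gop(K\psi-m\one-\varphi)<0 .
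\end{equation}

Fix $\epsilon\in(0,\epsilon_0)$. If $M_n\to\infty$ slowly, then $(Y(T_n)-M_n,T_n)$ is a critical sequence along which $m,\varphi\to0$. So if $\delta_n\to0$ slowly, the maximum of $r_i+\delta_n(K\psi_i-m-\varphi_i)$ over $\Omega_n\cap\{m\le\epsilon\}$ and $i$ is at least $\kappa-o(\delta_n)$. The maximisers $(x_n,t_n)$ are critical and satisfy $K\psi_i\ge m+\varphi_i-o(1)$. By (\ref{cut}) they do not lie on $x=Y(t)$, and by (\ref{strict}) they do not lie in $0<m<\epsilon$. So $m=\epsilon$ there, and $|U_x|\ge\epsilon/C$.

By Step 1, $U(x_n+\cdot,t_n)$ converges to a front $w^\epsilon<q$ of speed $\kappa$ with $|q-w^\epsilon(0)|=\epsilon$. Bounded shifts of $x_n$ are again critical, so $(w^\epsilon)''\le\mu(w^\epsilon)'$ wherever $|q-w^\epsilon|<\epsilon_0$. As $w^\epsilon$ is bounded, this cannot hold on all of $\rs$. We may thus translate $w^\epsilon$ so that $|q-w^\epsilon(0)|=\epsilon_0$. Then $|q-w^\epsilon(x)|\le\epsilon+Ce^{\mu x}$ for $x\ge0$. Letting $\epsilon\to0$ gives $w$.

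\step{Step 4. No such front exists.}

For each $h$ we have $w(\cdot+h)>z^-_c$ near $+\infty$, since the rate of $q-z_c^-$ exceeds $\mu$. The same holds near $-\infty$. Indeed, either $w(-\infty)>E^-$, or $w-E^-$ and $z_c^--E^-$ have rates $\lambda_2(\kappa)<\lambda_2(-c_*)$, computed at $E^-$. So $w(\cdot+h)\ge z_c^-$ on $\rs$ for large $h$. This fails as $h\to-\infty$, and for the least admissible $h$ some $i$-th components touch at a finite point. There
$$0\le\nop_c(z_c^-)_i\le\nop_c(w(\cdot+h))_i=(c-\kappa)w_i'(\cdot+h)<0 .$$
This contradiction proves the lemma. \qed

\begin{proposition}\label{speed}
Let $c$ be regular and $\kappa\ne c$, and let $L$ be large. Let $V$ be a limit of $U^{c,L}$ along $(x_n,t_n)$. If $\limsup x_n/t_n<c<\kappa$, then $V_t+\kappa V_x\ge0$. If $\liminf x_n/t_n>c>\kappa$, then $V_t+\kappa V_x\le0$.
\end{proposition}

\proof In the first case $V\le R(c)$ by (\ref{plateau}). So $V$ is constant or $V<R(c)$, and Lemmas \ref{easy} and \ref{hard} give the result. The change $u(x,t)\mapsto-u(-x,t)$ preserves the hypotheses and all the properties of reference solutions used in this section, so the second case follows. \qed

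\section{Limits for general initial data}

We now slide in space and time, as in \cite{BH}. The ends of a limit may be neutral, so we measure differences relative to the slope of a monotone limit.

\begin{theorem}\label{limits}
Let $u^\infty$ be a limit of a front-like solution along $(x_n,t_n)$, where $x_n/t_n\to c\in[-\infty,\infty]$. Then either $u^\infty$ is an equilibrium which is not unstable, or $|c|<c_*$ and $u^\infty(x,t)=w(x-ct)$ for a front $w$.
\end{theorem}

\proof Let $V$ be the limit of a reference solution along the same sequence. By Theorem \ref{trap},
\begin{equation}\label{between}
V(x-K,t)\le u^\infty(x,t)\le V(x+K,t).
\end{equation}
By (\ref{H}), either $V_x\equiv0$ or $V_x>0$. In the first case (\ref{cone}) and Lemma \ref{unstable} finish the proof. In the second, $|c|<c_*$ by the remark after (\ref{fan}). The function $u^\infty-V$ is $O(|V_x|)$ and solves a linear system with bounded coefficients. By interior estimates, the H\"older seminorm of $u^\infty$ on the unit box about $(x,t)$ is at most $C|V_x(x,t)|$.

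Fix $(\xi,\tau)$ with $\xi>c\tau$, and put
$$d_h(x,t)=u^\infty(x+h\xi,t+h\tau)-u^\infty(x,t).$$
Choose $\kappa\neq c$ with $\xi>\kappa\tau\ge c\tau$, and a regular speed strictly between $c$ and $\kappa$. Proposition \ref{speed} provides a reference solution whose limit $\tilde V$ along $(x_n,t_n)$ is nondecreasing in the direction $(\kappa\tau,\tau)$. Both $u^\infty$ and $V$ lie between translates of $\tilde V$. Hence, for some $K'$ and $\delta>0$ and all large $h$,
\begin{equation}\label{large}
d_h(x,t)\ge V(x+h(\xi-\kappa\tau)-K',t)-V(x+K,t)\ge\delta V_x(x,t).
\end{equation}

Let $h_*\ge0$ be least such that $d_h\ge0$ for all $h\ge h_*$, and suppose that $h_*>0$. By the H\"older bound and minimality, there are points $(y_n,s_n)$ at which some component of $d_{h_*}$ is $o(\eta_n)$, where $\eta_n=|V_x(y_n,s_n)|$. By Harnack's inequality, $d_{h_*}(\cdot+y_n,\cdot+s_n)=o(\eta_n)$ locally uniformly in $\{t<0\}$. Now $d_{jh_*}$ is a sum of $j$ translates of $d_{h_*}$. So $d_{jh_*}=o(\eta_n)$ at $(y_n,s_n-1-jh_*|\tau|)$. For large fixed $j$, this contradicts (\ref{large}) and (\ref{H}).

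Thus $u^\infty$ is nondecreasing in every direction $(\xi,\tau)$ with $\xi>c\tau$. It is therefore a nondecreasing function of $x-ct$. It is nonconstant by (\ref{between}), and so it is a front. \qed

By (\ref{fan}), if two such limit fronts have different speeds, then the slower lies entirely below the faster.

\section{Global stability of the terrace}

Fix a reference solution $U$, and let $\Q$ be the set of its constant limits. It is compact, contains $E^\pm$ and the ends of all limit fronts, and contains no unstable equilibrium. By Theorem \ref{trap}, $\Q$ is also the set of constant limits of every front-like solution. It remains to show that the limits do not depend on the sequence of times or on the data.

Given a front $z$ with ends $q^\pm$, extend $z_i^{-1}$ by $-\infty$ on $(-\infty,q_i^-]$ and by $+\infty$ on $[q_i^+,\infty)$. The {\em displacement} of a function $y$ from $z$ is
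$$\Delta_i(x)=z_i^{-1}(y_i(x))-x,\qquad\Dmax=\max_i\Delta_i,\qquad\Dmin=\min_i\Delta_i .$$
For scalar equations, the zero number shows that limits of steep solutions are steeper than fronts \cite{DGM,Pol}. The next lemma recovers this up to a bounded error.

\begin{lemma}\label{steep}
Let $z$ be a front of speed $c\in(-c_*,c_*)$ whose ends $q^\pm$ lie in $\Q$ and are comparable with all of $\Q$. For any limit of a front-like solution there are $K,M$ such that its displacement from $z$ at time $0$ satisfies
\begin{equation}\label{descent}
\Dmax(x)\le\Dmin(y)+M\qquad\mbox{whenever }y\ge x+K .
\end{equation}
\end{lemma}

\proof Property (\ref{descent}) is preserved by translations and pointwise limits. By (\ref{between}), it suffices to prove it for $U(\cdot,t)$, uniformly for large $t$.

\step{Step 1. There are $K,M,t_0$ such that $\Dmax(x,t)\le\Dmin(x+K,t)+M$ for all $x$ and all $t\ge t_0$.}

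Otherwise there are $x_n,s_n\in\rs$ and $t_n\to\infty$ with
\begin{equation}\label{thick}
U(x_n-n,t_n)\not\le z(s_n+n),\qquad U(x_n+n,t_n)\not\ge z(s_n-n).
\end{equation}
Let $V^\pm\in\Q$ and $Z^\pm\in\{q^-,q^+\}$ be the values at $\pm\infty$ of the limits of $U(x_n+\cdot,t_n)$ and $z(s_n+\cdot)$. By (\ref{thick}), neither $V^-<Z^+$ nor $V^+>Z^-$. By comparability, $V^-\ge Z^+\ge Z^-\ge V^+$. So both limits equal the same equilibrium $q$. Let $\Gamma$ be its curve.

Let $y$ be $U(x_n+\cdot,t_n)$ or $z(s_n+\cdot)$. Let $|y'|$ attain its minimum $\eta$ over $[-K_0,K_0]$ at $x'$. By Lemma \ref{curve} and (\ref{H}), for large $n$ there are points of $\Gamma$ above and below $y(x')$ within distance $C\eta$. Each component of $y$ changes by at least $K_0\eta/C$ between $x'$ and the farther endpoint. So if $K_0$ is large, some point of $\Gamma$ lies between $y(-K_0)$ and $y(K_0)$. The points of $\Gamma$ obtained for the two choices of $y$ are comparable, which contradicts (\ref{thick}).

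\step{Step 2. With a larger $M$, (\ref{descent}) holds at time $t_0$.}

If $q^->E^-$, then $\Delta_i(x,0)=-\infty$ near $-\infty$. If $q^-=E^-$, Lemma \ref{rate} gives $1+\partial_x\Delta_i(x,0)\to\lambda_2(-c_*)/\lambda_2(c)>1$ as $x\to-\infty$. The situation at $+\infty$ is symmetric, and $x+\Delta_i$ is nondecreasing. Hence $\Delta_i(x,0)\le\Delta_i(y,0)+C$ for $x\le y$. By (\ref{cone}) the same holds at $t_0$ with a larger $C$. Now combine this with Step 1.

\step{Step 3. (\ref{descent}) holds at every time $t_1>t_0$.}

Use the frame moving at speed $c$, in which $z$ is stationary. If (\ref{descent}) fails at $t_1$, then for some $h\in\rs$ the relatively open subsets
$$O^+=\{\Dmax(x,t)>h+M\},\qquad O^-=\{\Dmin(x+K,t)<h\}$$
of $\rs\times[t_0,t_1]$ contain points $(x^\pm,t_1)$ with $x^+\le x^-$. The sets are disjoint by Step 1. On the relative boundary of $O^+$ we have $U\le z(\cdot+h+M)$. So by the maximum principle every component of $O^+$ meets $\{t=t_0\}$, and the same holds for $O^-$. Join $(x^\pm,t_1)$ to this line by paths in $O^\pm$. Disjoint paths across a strip preserve their order, so the path in $O^+$ arrives to the left of the other. This contradicts Step 2. \qed

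For $q\in\Q$ let $\delta_q(t)=\inf_x(|U(x,t)-q|+|U_x(x,t)|)$. Call $q$ {\em permanent} if $\delta_q(t)\to0$ as $t\to\infty$. Clearly $E^\pm$ are permanent. If $q$ is permanent, then by monotonicity and (\ref{H}) every limit of $U$ is $\le q$ or $\ge q$.

\begin{lemma}\label{permanent}
Every element of $\Q$ is permanent, so $\Q$ is totally ordered. The ends of each limit front are consecutive elements of $\Q$.
\end{lemma}

\proof By (\ref{between}) we need only consider limit fronts of $U$. Let $w_0$ be one. In the closure of the set of pairs of ends of limit fronts, choose $(q^-,q^+)$ with $q^-\le w_0\le q^+$ and $|q^+-q^-|$ maximal. The continuous function $\delta=\delta_{q^-}+\delta_{q^+}$ has lower limit $0$.

Suppose that $\delta\not\to0$. For any small $\epsilon>0$ there are then $t_n\to\infty$ with $\delta(t_n)=\epsilon$. By symmetry assume that $\delta_{q^-}(t_n)\ge\epsilon/2$. Choose $x_n$ with $\sigma(U(x_n,t_n))=\sigma(q^-)$. By monotonicity, $|U(x_n,t_n)-q^-|\le4\epsilon$. If the limit along $(x_n,t_n)$ were constant, it would equal $q^-$ by Lemma \ref{curve} (i), which is excluded. So it is a front $\tilde w$, with ends $P^\pm$. Since $U(\cdot,t_n)$ is monotone, each of $P^\pm$ is comparable with a point within $4\epsilon$ of $q^-$, and with one within $4\epsilon$ of $q^+$. By Lemma \ref{curve} (ii), $P^-<q^-<P^+$ and $P^+$ is comparable with $q^+$. By maximality, $P^+<q^+$. Hence some limit front $w$ has
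$$P^-<w(-\infty)<P^+<w(+\infty).$$
These two fronts overlap, so they have the same speed. There is a least $h$ with $w(\cdot+h)\ge\tilde w$, and for it the fronts touch at a finite point. This contradicts the strong maximum principle. So $q^\pm$ are permanent.

By Lemma \ref{curve} (ii), Lemma \ref{steep} applies to each limit front $z$ whose ends are close enough to $q^\pm$. Let $V$ be any limit of $U$ with $\sigma(q^-)<\sigma(V(0,0))<\sigma(q^+)$. For such $z$ we have $\Dmax(0)>-\infty$ and $\Dmin(0)<\infty$. Then (\ref{descent}) gives $V(+\infty,0)\ge z(+\infty)$ and $V(-\infty,0)\le z(-\infty)$. As $q^\pm$ are permanent, $V$ is a front with ends exactly $q^\pm$. In particular $w_0$ has these ends, and no element of $\Q$ has a level strictly between theirs.

Finally let $q\in\Q\setminus\{E^\pm\}$, and define $X(t)$ by $\sigma(U(X(t),t))=\sigma(q)$. We have just shown that no limit front takes this level. So $U_x(X(t),t)\to0$, and the limit points of $U(X(t),t)$ form a connected set of equilibria of level $\sigma(q)$. This set contains $q$, which is isolated in it by Lemma \ref{curve} (i). So $q$ is permanent. \qed

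A front with neutral ends need not be determined by its ends and speed. We single out the relevant one by its tail. Call a front $z$ of speed $c$ {\em left-minimal} if, for every $x_0$, each strictly increasing classical supersolution $y\ge z(-\infty)$ of $\nop_c=0$ on $(-\infty,x_0]$ with $y(x_0)>z(x_0)$ satisfies $y\ge z$ there. Applying this to translates shows that
\begin{equation}\label{minimal}
\mbox{for any such supersolution $y\geq z(-\infty)$, the function $\Dmin$ is nonincreasing,}
\end{equation}
whatever the value of $y(x_0)$. {\em Right-maximal} fronts are defined symmetrically.

\begin{lemma}\label{extremal}
For every front $w_0$ there is a left-minimal or a right-maximal front with the same ends $q^\pm$ and the same speed $c$.
\end{lemma}

\proof Solve $\nop_c(y)=0$ on $[-L,L]$ with boundary values $(q^-,w_0(s))$, $s\in(-\infty,\infty]$, between the barriers $q^-$ and $w_0(\cdot-L+s)$. Do the same, symmetrically, with boundary values $(w_0(s),q^+)$, $s\in[-\infty,\infty)$. By Lemma \ref{slide} these solutions are strictly increasing and unique. They therefore form a continuous path from the constant $q^-$ to the constant $q^+$. Choose $y_L$ on this path with $\sigma(y_L(0))=\sigma(w_0(0))$, and let $y_L\to z$ as $L\to\infty$. By the strong maximum principle, $q^-<z<q^+$.

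By symmetry assume that $y_L$ has boundary values $(q^-,w_0(s_L))$. Lemma \ref{slide} on $[-L,x_0]$ shows that $z\le y$ on $(-\infty,x_0]$ for each strictly increasing supersolution $y\ge q^-$ with $y(x_0)>z(x_0)$. Taking for $y$ a translate of $w_0$ gives $z(-\infty)=q^-$. Next choose $h$ with $w_0(h)<z(0)$. For large $L$ we have $w_0(h)<y_L(0)\le w_0(s_L-L)$, so $y_L(L)\ge w_0(L+h)$. Lemma \ref{slide} on $[0,L]$ gives $y_L\ge w_0(\cdot+h)$ there. Hence $z(+\infty)=q^+$. \qed

\begin{lemma}\label{unique}
All limit fronts of front-like solutions with given ends $q^\pm$ are translates of one another.
\end{lemma}

\proof They have a common speed $c$. Let $z$ be given by Lemma \ref{extremal}, and assume by symmetry that it is left-minimal. Let $w$ be any of the limit fronts, and $\Delta$ its displacement from $z$. By (\ref{descent}) and (\ref{minimal}), $\Delta$ is bounded. Translate $w$ so that $\sup\Dmax=0$, and suppose that $w\ne z$.

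Then $d=z-w>0$, and $d_i/|z'|$ is bounded above and below by multiples of $-\Delta_i$. There are $x_n\to\pm\infty$ with $\Dmax(x_n)\to0$, and Harnack's inequality for $d$ gives $\Dmin(x_n)\to0$. Since $\Dmin$ is negative and nonincreasing, it follows that
\begin{equation}\label{tozero}
\Delta<0,\qquad\Delta(x)\to0\quad\mbox{as }x\to-\infty .
\end{equation}
We show that this is impossible. The notation of section 2 now refers to $q^-$.

\step{Case 1: $\lambda_1(c)<\lambda_2(c)$.} There is $\mu$ strictly between the roots with $z-q^-=o(e^{\mu x})$ at $-\infty$. If $\lambda_1<0$, take $\mu<0$. If $\lambda_1=0$, take $0<\mu<\mu'<\lambda_2$ and apply left-minimality to a translate of $q^-+e^{\mu'x}\eg_{\mu'}$. Choose $x_0$ very negative, and then $h>0$ so small that $w(x_0+h)<z(x_0)$. On $(-\infty,x_0]$, the function $w(\cdot+h)-z$ is $o(e^{\mu x})$ and solves a linear cooperative system for which $e^{\mu x}\eg_\mu$ is a strict supersolution. So it is nonpositive. Thus $\Dmax\le-h$ near $-\infty$, contrary to (\ref{tozero}).

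\step{Case 2: $\lambda_1(c)=\lambda_2(c)=0$.} Here $q^-$ is neutral. Given a vector function $\vartheta$ which is small in $C^2$ near $-\infty$, define $y$ by $y_i(\xi-\vartheta_i(\xi))=z_i(\xi)$. Put
$$\omega(\xi)=\sup_{[\xi-1,\xi+1]}\big(|\vartheta'|+|\vartheta''|+\max_{i,j}|\vartheta_i-\vartheta_j|\big).$$
At the point $x=\xi-\vartheta_i(\xi)$, with the right sides evaluated at $\xi$,
$$y_i'=\frac{z_i'}{1-\vartheta_i'},\qquad y_i''=\frac{z_i''}{(1-\vartheta_i')^2}+\frac{z_i'\vartheta_i''}{(1-\vartheta_i')^3},\qquad y_j=z_j+z_j'\{\vartheta_j-\vartheta_i+O(\omega^2)\}.$$
So by {\bf (f5)} and (\ref{H}),
\begin{equation}\label{hodograph}
\nop_c(y)_i(x)=z_i'\{(\hop\vartheta)_i+O(\omega^2)\},\qquad(\hop\vartheta)_i=a_i\vartheta_i''+b_i\vartheta_i'+\sum_{j\ne i}b_{ij}(\vartheta_j-\vartheta_i),
\end{equation}
where $b_i=c+\partial f_i/\partial p_i+2a_iz_i''/z_i'$ and $b_{ij}=(\partial f_i/\partial q_j)z_j'/z_i'>0$.

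Now let $\vartheta$ correspond to $y=w$, so that $\vartheta_i(x+\Delta_i(x))=\Delta_i(x)$. We claim that near $-\infty$
\begin{equation}\label{gradient}
\omega\to0\qquad\mbox{and}\qquad\omega\le C|\vartheta_i'|\quad\mbox{for every }i.
\end{equation}
Since $|d'|\le C|d|=o(|z'|)$, the vector $J=(\Delta',\Delta_2-\Delta_1,\dots,\Delta_N-\Delta_1)$ tends to $0$. Subtract the $i$-th equation for $z$ at $x+\Delta_i$ from that for $w$ at $x$, and apply Lemma \ref{rate} to $z'$. This gives
$$a_i\Delta_i''+(c+D_{ii})\Delta_i'+\sum_{j\ne i}B_{ij}\frac{\eg_{0,j}}{\eg_{0,i}}(\Delta_j-\Delta_i)=o(|J|).$$
So $J'=GJ+o(|J|)$ for a constant matrix $G$, and $J\ne0$ by (\ref{tozero}). The substitution $p_i=\eg_{0,i}\Delta_i$ shows that the eigenvalues of $G$ are the roots of $\det(\lambda^2A+\lambda(c+D)+B)$, with one root $0$ removed. The root $0$ is double, as it is for $\Lambda(\lambda)+c\lambda$. There is no root ${\rm i}\tau$ with $\tau\ne0$ real: the moduli of the entries of a null vector would form a vector $n\geq0$, $n\ne0$, with $(B-\tau^2A)n\ge0$, which is impossible on multiplying by $\ell$. So the only eigenvalue of $G$ on the imaginary axis is a simple $0$. By (\ref{g}) with $c=v$, its eigenvector comes from $\Delta_i=x-g_i/\eg_{0,i}$, and has $\Delta'=\one$.

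By Perron's theorem (Appendix), either $J$ decays exponentially or its direction approaches this eigenspace. The first alternative would make $|d|/|z'|$ decay exponentially, whereas both $d$ and $z'$ have rate $0$. So $|J|\le C|\Delta_i'|$ for every $i$. Together with $|J'|\le C|J|$, this proves (\ref{gradient}).

By (\ref{hodograph}), $\hop\vartheta=O(\omega^2)$. Put $\hat\vartheta_i=-\vartheta_i-K\vartheta_i^2$. Then
$$(\hop\hat\vartheta)_i\le-(1+2K\vartheta_i)(\hop\vartheta)_i-2Ka_i(\vartheta_i')^2 .$$
For each $K$, far enough to the left, $2K|\vartheta|\le1$ and the quantity $\omega$ for $\hat\vartheta$ is at most twice that for $\vartheta$. By (\ref{hodograph}) and (\ref{gradient}), for large $K$ the function $\hat\vartheta$ therefore defines an increasing supersolution near $-\infty$. Its displacement from $z$ is positive and tends to $0$ at $-\infty$. This contradicts (\ref{minimal}). \qed

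We can now state the main theorem.

\begin{theorem}\label{main}
Assume {\bf (a)} and {\bf (f1)--(f5)}. There is a terrace $(\Q,\{w_k\},\{c_k\})$, with no unstable equilibrium in $\Q$, such that every front-like solution $u$ has the following properties.
\begin{itemize}
\item[(i)] The limits of $u$ are exactly the elements of $\Q$ and the translates of the waves $w_k(x-c_kt)$. In particular, this terrace is unique up to translation of its fronts.
\item[(ii)] For each $k$ there is a $C^1$ function $\zeta_k$ such that $\zeta_k'(t)\to0$ and $u(\cdot+c_kt+\zeta_k(t),t)\to w_k$ in $C^2_{loc}(\rs)$ as $t\to\infty$.
\item[(iii)] As $t\to\infty$, the curve $\{(u,u_x)(x,t):x\in\rs\}$ converges in the Hausdorff distance to
$$(\Q\times\{0\})\cup\bigcup_k\{(w_k,w_k')(x):x\in\rs\}.$$
\item[(iv)] If $\Q$ is finite, then (\ref{conv}) holds. This is so whenever all neutral equilibria are isolated.
\end{itemize}
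\end{theorem}

\proof Let $q^-<q^+$ be consecutive in $\Q$, and take $\theta\in(\sigma(q^-),\sigma(q^+))$. By Theorem \ref{limits} and Lemmas \ref{permanent} and \ref{unique}, every limit of $u$ along points where $\sigma(u)=\theta$ is one and the same wave $w_k(x-c_kt)$. It has ends $q^\pm$ and is independent of $u$. The speeds are ordered by (\ref{fan}). This proves (i).

It also shows that, for large $t$, $\sigma(u_x)>0$ wherever $\sigma(u)=\theta$. So there is exactly one such point $X_k(t)$, and the implicit function theorem gives $X_k'=-\sigma(u_t)/\sigma(u_x)\to c_k$. This proves (ii), with $\zeta_k=X_k-c_kt$. Statement (iii) follows from (i), (ii), the permanence of the elements of $\Q$ and (\ref{between}).

Let $\Q$ be finite, and number the fronts upwards. By (ii) and (\ref{between}), $X_{k+1}-X_k\to\infty$. Consider $(x_n,t_n)$ with $t_n\to\infty$. If some $x_n-X_k(t_n)$ is bounded, (ii) applies. Otherwise, by monotonicity of $U$ and (\ref{between}), the limit of $u$ is the element of $\Q$ separating the fronts to the left of $x_n$ from those to its right. In both cases the function in (\ref{conv}) and its derivative tend to $0$ at $(x_n,t_n)$, which proves (\ref{conv}). Finally, $\Q$ is compact and stable equilibria are isolated, so $\Q$ is finite if the neutral ones are isolated too. \qed

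\noindent{\bf Remark.} The $\zeta_k$ cannot in general be taken constant, or even bounded. For $N=1$, $f=-\sin u$, $E^-=0$ and $E^+=4\pi$, the terrace consists of two fronts of speed zero, and $\zeta_2-\zeta_1\to\infty$.

\begin{corollary}\label{single}
Assume only {\bf (a)} and {\bf (f1)--(f4)}. Then {\bf (TW)} holds if and only if $\Q=\{E^-,E^+\}$. In that case every front-like solution converges exponentially in $BUC^1$ to a translate of the travelling front.
\end{corollary}

\proof Under {\bf (TW)} the wave is itself a front-like solution, so $\Q=\{E^\pm\}$ by Theorem \ref{trap}. Conversely, let $\Q=\{E^\pm\}$. Hypothesis {\bf (f5)} was used only at the ends of limit fronts and at $R(c)$ for regular $c$, which lies in $\Q$ by (\ref{fan}). So Theorem \ref{main} holds without it, and gives a front from $E^-$ to $E^+$ satisfying (\ref{conv}). By \cite[Theorem 3.1]{Crooks}, a solution which comes close enough in $BUC^1$ to a translate of this front converges exponentially to a fixed translate. \qed

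\appendix
\section{Appendix}

{\bf Existence and {\em a priori} bounds}\\[2mm]
Under {\bf (a)} and {\bf (f1)--(f4)}, problem (\ref{eq}), (\ref{data}) is locally well posed in $BUC^1$ and obeys the comparison principle. A solution which stays bounded is global, and for $t\ge1$ its derivatives $u_x$, $u_{xx}$, $u_t$ are bounded and H\"older continuous, with constants depending only on the bound for $u$. The bounds hold down to $t=0$ for data bounded in $BUC^3$, and are unaffected by a smooth bounded drift $k(x)u_x$. See \cite[Appendix]{Crooks} and \cite{LSU}. Front-like solutions are bounded by comparison with solutions of $\dot q=f(q,0)$.

\medskip\noindent{\bf Linear systems}\\[2mm]
Derivatives and differences of solutions of (\ref{eq}) are strong solutions of systems $p_t=Ap_{xx}+D(x,t)p_x+B(x,t)p$. Here $D$ is diagonal, the coefficients are bounded, and the off-diagonal entries of $B$ have a positive lower bound. Such systems obey the weak and strong maximum principles and the interior $W^{2,1}_s$ estimates, $s<\infty$ \cite{LSU,Vol3}. They also obey {\em Harnack's inequality} \cite{FP}: if $M>1$ and $p\ge0$ on $|x|<2M$, $-2M<t\le0$, then
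$$|p(x,t)|\le C_M\min_ip_i(0,0)\qquad\mbox{for }|x|\le M,\ -M\le t\le-1/M .$$
We use {\em Perron's theorem} in the following form \cite[Chapter X, \S11]{Hartman}. Let $J\ne0$ satisfy $J'=GJ+o(|J|)$ as $x\to-\infty$, with $G$ constant. Then $x^{-1}\log|J|$ tends to the real part of an eigenvalue of $G$, and $J/|J|$ approaches the sum of the generalised eigenspaces with that real part.

\medskip\noindent{\bf Sub- and supersolutions}\\[2mm]
A classical subsolution of $\nop_c=0$ satisfies $\nop_c(y)\ge0$. We also admit Lipschitz functions $y$ such that, for each $x$ and $i$, some classical subsolution near $x$ lies below $y$ and has the same $i$-th component at $x$. Supersolutions, and the corresponding notions for (\ref{pinned}), are analogous. Comparison with classical solutions of the parabolic system holds as usual. The next lemma is the sliding method of \cite{BN}.

\begin{lemma}\label{slide}
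Let $y$ and $\tilde y$ be a classical sub- and supersolution of $\nop_c=0$ on $[x_1,x_2]$, with $y(x_1)<\tilde y(x)$ for $x>x_1$ and $y(x)<\tilde y(x_2)$ for $x<x_2$. Then $y(x)<\tilde y(x+h)$ whenever $x_1\le x<x+h\le x_2$. In particular $y\le\tilde y$.
\end{lemma}

\proof The inequality holds for $h=x_2-x_1$. As $h$ decreases it stays strict at both ends of $[x_1,x_2-h]$, and the strong maximum principle excludes a first interior contact. \qed

The last result adapts the construction of \cite{FM} and \cite[Theorem A.5]{Crooks}, with a reference solution in place of the wave. The correction is switched off away from $E^\pm$, so intermediate equilibria play no part.

\begin{theorem}\label{trap}
Let $u$ be a front-like solution and $U$ a reference solution. There are $K,\nu>0$ such that, for all $x$ and all large $t$,
$$U(x-K,t)-Ke^{-\nu t}\one\le u(x,t)\le U(x+K,t)+Ke^{-\nu t}\one .$$
\end{theorem}

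\proof Choose $\eg^\pm>0$ and $\nu>0$ with $d_qf[E^\pm,0]\eg^\pm<-2\nu\eg^\pm$. For small $\epsilon$ let $P(U)=\chi^-(\sigma(U))\eg^-+\chi^+(\sigma(U))\eg^+$. Here $\chi^\pm\ge0$ is smooth, equals $1$ within $\epsilon$ of $\sigma(E^\pm)$, and vanishes beyond $2\epsilon$. For $t\ge T$ put
$$S(x,t)=\big(U+\eta e^{-\nu(t-T)}P(U)\big)(x+\xi(t),t),\qquad\xi'(t)=M\eta e^{-\nu(t-T)},$$
and let $F=S_t-AS_{xx}-f(S,S_x)$. Where $|U-E^\pm|\le\epsilon$, we have $U_x=O(\epsilon)$ by (\ref{H}), so $F\ge0$ if $\epsilon$ and $\eta$ are small. Where $U$ is at least $2\epsilon$ from both $E^\pm$, $F=\xi'U_x\ge0$. The remaining values of $U$ are bounded away from all equilibria, so $U_x\ge\delta\one$ there by (\ref{H}). For small $\eta$ this gives $F\ge(M\delta/2-C)\eta e^{-\nu(t-T)}\one$, which is nonnegative for large $M$.

Let $\eta'>0$. Comparison with solutions of $\dot q=f(q,0)$, applied to $u$ and to the limits of its spatial translates, gives $T$ such that
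$$u(\cdot,T)\le E^++\eta'\one,\qquad u(x,T)\le E^-+\eta'\one\quad\mbox{near }-\infty .$$
If $\eta'$ is small and $\xi(T)$ is large, then $u(\cdot,T)\le S(\cdot,T)$. The upper bound follows by comparison, since $\xi$ is bounded. The lower bound is symmetric. \qed

\end{document}
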